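\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Oc}{\mathbb O}
\newcommand{\Qu}{\mathbb H}
\newcommand{\p}{\mathbb P}
\newcommand{\Gr}{\mathbb G}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\widehat X}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rek}{\noindent\underline{\bf Remark:} }

\begin{document}

\title{Rank one matrices over the octonions:\\
projective spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

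Chaput gave five equivalent descriptions of the Hermitian matrices of rank one
over a split associative composition algebra. This article extends his theorem
to octonion algebras, for matrices of any order $n$ and over any field. For
$n\ge3$ the rank one matrices form an irreducible projective variety of
dimension $4n+4$, which is the Cayley plane when $n=3$. In characteristic zero,
its ideal is generated by explicit quadrics for $n=4$, and by quadrics and
cubics for $n\ge5$. It is projectively normal with rational singularities, and
for $n\ge4$ its group of projective automorphisms is $G_2\times PGL_n$.

\medskip\noindent
{\it AMS mathematical classification\/}: 14N05, 14M12, 14L35, 17A75, 17C40.

\begin{center}{\bf Introduction}\end{center}

Over a split associative composition algebra, a point of projective space is a
Hermitian matrix of rank one. Theorem 3.1 of \cite{chaput} shows that such a
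matrix can be recognized in five ways: by the identity $ABA=\scal{A,B}A$, as a
point of a closed orbit, by its rank in a classical matrix model, as a value of
the Veronese map $\nu_2(z)=(z_i\overline z_j)$, and by the rank of the left
multiplication $L_A$. That theorem holds for every order $n$, but it needs
associativity. This paper deals with the remaining algebra, the octonions.

For $n=3$ much is known. The rank one matrices form the Cayley plane.
Chaput, correcting an assertion in \cite{zak}, showed that it consists of the
Veronese images of associative triples and of one further stratum
\cite[proposition 5.2]{chaput}. The theory of order three is now available over
any commutative ring \cite{gpr}. The operator $L_A$ was studied in order three
in \cite{dm,abuaf}, and Abuaf observed that its rank is not $E_6$-invariant.
For $n\ge4$ the Hermitian octonionic matrices are no longer a Jordan algebra,
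and I know of no earlier description of the rank one matrices.

Nevertheless, each of the five conditions has an octonionic form for all $n$,
and these forms are equivalent over every field (theorem \ref{main}). They
define a variety $X_n$, the closure of the union of the projective spaces over
all quaternion subalgebras. The four-dimensional subalgebras, whose variety was
studied by Manivel \cite{manivel}, play the part of the composition algebra
itself. Some change in Chaput's conditions is unavoidable: read literally, they
only detect matrices which come from order two (theorem \ref{literal}).

For $n\ge4$ the variety $X_n$ is singular, so the general results on
homogeneous varieties no longer provide its equations. I determine its ideal
and prove that its singularities are rational (theorem \ref{ideal}). I also
find the group which replaces the group $E_6$ of \cite[theorem 5.1]{chaput}
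(theorem \ref{group}). These last two theorems are proved in characteristic
zero only.

\medskip
The first section collects the facts on subalgebras that are needed. The second
compares the definitions of rank one. The third is about equations. It
combines Schwarz's invariant theory of $G_2$ \cite{schwarz} with the geometric
technique of Kempf, Lascoux and Weyman \cite{weyman}, and passes from $n=4$ to
all $n$ by an inheritance argument of the kind used for tensors in \cite{lm}.
The fourth section computes the group.

\tableofcontents

\section{Background on octonions}

Let $\Oc$ be an octonion algebra over a field $k$, split or not. Its norm is
$Q$, the polar form of $Q$ is $\scal{x,y}$, and the trace is $t(x)=\scal{x,1}$.
The associator $[x,y,z]=(xy)z-x(yz)$ is alternating. Subalgebras contain $1$.
A \emph{null plane} is a two-dimensional subspace on which the product is zero.
Over $\overline k$, the algebra $\Oc$ consists of the pairs of $2\times2$
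matrices, with
$$(C,D)(C',D')=(CC'-\overline{D'}D,\ D\overline{C'}+D'C),$$
and its automorphism group is $G_2$. I use the following known facts.

\begin{enumerate}
\item[(O1)] Two elements $x,y$ generate an associative subalgebra, spanned by
$1,x,y,xy$. Three elements with zero associator also generate an associative
subalgebra \cite{bk}.
\item[(O2)] An associative subalgebra has dimension at most $4$ \cite{ks}.
\item[(O3)] If $Q(x)\ne0$, the left multiplication $L_x$ is invertible. If
$x\ne0$ and $Q(x)=0$, its image $x\Oc=\ker L_{\overline x}$ is totally isotropic
of dimension $4$. If $x,y$ are linearly independent, then
$\dim(\ker L_x\cap\ker L_y)\le2$ \cite[section 1]{chaput}.
\item[(O4)] Over $\overline k$, every element of square zero lies in a null
plane, and $G_2$ is transitive on quaternion subalgebras and on null planes
\cite{ks}. It is even transitive on bases of null planes. Indeed, the
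automorphisms $(C,D)\mapsto(gCg^{-1},hDg^{-1})$, with $\det g=\det h$, induce
all linear automorphisms of the null plane of pairs $(0,D)$ where the second
row of $D$ is zero.
\end{enumerate}

\begin{lemm}\label{assoc}
Let $D\subset\Oc$ be a subspace containing $1$ on which the associator
vanishes. Then $D$ lies in an associative subalgebra. If $\dim D\ge4$, then $D$
is a subalgebra of dimension $4$.
\end{lemm}
\begin{proof}
If $\dim D\le3$, apply (O1). Otherwise, by (O1) and (O2), every
four-dimensional subspace of $D$ containing $1$ is a subalgebra. So $D$ is an
associative subalgebra, and (O2) applies again.
\end{proof}

\begin{lemm}\label{nucleus}
If $[x,y,\Oc]=0$, then $1,x,y$ are linearly dependent.
\end{lemm}
\begin{proof}
Suppose that they span a space $D$ of dimension $3$. By lemma \ref{assoc},
$D+kz$ is a subalgebra for all $z\notin D$. Hence $D$ is a subalgebra, and $L_x$
acts on $\Oc/D$ by a scalar $\lambda$. Then $L_{x-\lambda}$ has rank at most
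$3$, against (O3).
\end{proof}

\begin{lemm}\label{twogen}
If $k=\overline k$, every associative subalgebra $\B$ is generated by two
elements.
\end{lemm}
\begin{proof}
Only the case $\dim\B=4$ needs an argument. If the claim fails, then
$xy\in k+kx+ky$ for all $x,y\in\B$. Let $x\in\B\setminus k$. Then $L_x$ acts on
$\B/(k+kx)$ by a scalar. Subtracting this scalar from $x$, we get
$x\B\subset k+kx$. By (O3), $x\B$ is totally isotropic, so $x\B=kx$. Thus there
is an algebra homomorphism $\chi:\B\to k$ such that $x$ belongs to the subspace
$$J_\chi=\{x'\in\B:\ x'y=\chi(y)x'\text{ for all }y\in\B\}.$$
There are finitely many $\chi$, and the images of the $J_\chi$ cover $\B/k$. So
some $J_\chi$ contains two independent elements. Both annihilate the
three-dimensional space $\ker\chi$, against (O3).
\end{proof}

\section{Rank one matrices of arbitrary order}

\subsection{Definitions}

Let $H_n(\Oc)$ be the space of Hermitian matrices $A=(a_{ij})$ with diagonal
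entries in $k$. Set $\scal{A,B}=\sum_ia_{ii}b_{ii}+\sum_{i<j}\scal{a_{ij},b_{ij}}$.
I regard $A$ as a $k$-bilinear map $A(u,v)=\sum u_ia_{ij}v_j$ on $V=k^n$, and I
write $q(v)=A(v,v)\in k$. A linear map $f:k^m\to V$ gives a pull-back
$f^*A\in H_m(\Oc)$. In particular $GL(V)$ acts on $H_n(\Oc)$, and it commutes
with the automorphisms of $\Oc$.

Let $r(A)$ be the dimension of the $k$-span of the columns of $A$. It is the
least $m$ such that $A$ is a pull-back of a matrix of order $m$. The operator
$L_A$ is given by $L_A(y)=(\sum_ja_{ij}y_j)_i$. It acts on $\B^n$ for each
subalgebra $\B$ containing the entries of $A$, and its rank does not increase
under pull-back. A tuple $z\in\Oc^n$ is \emph{associative} if it generates an
associative subalgebra. I write $e^{ij}$ for the alternating matrix
$E_{ij}-E_{ji}$.

\begin{defi}
Over $\overline k$, let $\X_n$ be the closure of the set of all matrices
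$\nu_2(z)=(z_i\overline z_j)$, where $z\in\Qu^n$ and $\Qu$ runs over the
quaternion subalgebras. Let $X_n$ be the projectivisation of this cone.
\end{defi}

Pull-backs send $\X_n$ into $\X_m$. The basic quadratic equations are
\begin{equation}\label{quad}
A(u,v)A(v,w)=q(v)A(u,w)\qquad\text{for all }u,v,w\in V.
\end{equation}
The matrices $v\,{}^tv$ span the symmetric matrices over $k$, and
$\scal{A,v\,{}^tv}=q(v)$. So (\ref{quad}) says that $ABA=\scal{A,B}A$ for all
symmetric $B$ with entries in $k$. In particular it is unaffected by extension
of scalars.

\begin{defi}
$A$ is of \emph{null type} if $A=\omega_1a+\omega_2b$, where $\omega_1,\omega_2$
are alternating matrices over $k$ and $a^2=ab=ba=b^2=0$.
\end{defi}

\subsection{The Veronese map and its limits}

\begin{prop}\label{solve}
Assume that $A$ satisfies (\ref{quad}). If $q\ne0$, then $A=\lambda\nu_2(z)$
with $\lambda\in k^*$ and $z$ associative. If $q=0$, then $A$ is of null type.
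\end{prop}
\begin{proof}
If $q\ne0$, rescale $A$ so that $q(v_0)=1$ for some $v_0$, and put
$z(u)=A(u,v_0)$. Then $z(v_0)=1$ and $A(u,w)=z(u)\overline{z(w)}$. Polarizing
(\ref{quad}) gives
$$A(u,v)A(v_0,w)+A(u,v_0)A(v,w)=t(z(v))A(u,w).$$
With $x=z(u)$, $y=z(v)$ and $x'=\overline{z(w)}$, this reads
$(x\overline y)x'+x(yx')=t(y)xx'$, that is, $[x,y,x']=0$. So lemma \ref{assoc}
applies to $z(V)$.

Suppose that $q=0$. The map $A(u,v)A(u',v')$ vanishes when two consecutive
arguments are equal, so it is alternating in its four arguments. If it is not
zero, we may assume $a_{12}a_{34}\ne0$. Among the six entries $a_{ij}$,
$i<j\le4$, a product is then nonzero exactly when the two pairs of indices are
disjoint. Multiplying a linear relation by each of these entries shows that they
are linearly independent. But $a_{13},a_{14},a_{23},a_{24}$ are all annihilated
by $a_{12}$ and by $a_{34}$, against (O3). Hence all products of entries
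vanish, and by (O3) the entries span a space of dimension at most $2$.
\end{proof}

\begin{prop}\label{limit}
Let $k=\overline k$. The cone $\X_n$ is irreducible. It contains $\nu_2(z)$ for
every associative $z$, and every matrix $A$ of null type with $r(A)\le4$.
\end{prop}
\begin{proof}
By lemma \ref{twogen}, the associative tuples are exactly the tuples
$z_i=c_{i0}+c_{i1}x+c_{i2}y+c_{i3}xy$, with $(x,y,c)\in\Oc^2\times k^{4n}$. This
parameter space is irreducible, and a general pair $(x,y)$ generates a
quaternion algebra. This proves the first two assertions.

For the last one, we may assume by pull-back that $n=4$, and by (O4) that
$(a,b)$ is a basis of a null plane. We may also take $(\omega_1,\omega_2)$
general. The pencil which they span then meets the Pfaffian quadric in two
distinct points. After changing the bases of $V$ and of the null plane, we have
$A=e^{12}a+e^{34}b$. By (O4), we may take $a=(E_{12},0)$ and $b=(0,E_{12})$.

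Put $e=(E_{11},0)$, $c=(E_{21},0)$ and $b_\tau=b+\tau^2c$. Then
$$ea=a=a\overline e,\qquad \overline eb_\tau=b_\tau=b_\tau e,\qquad
ab_\tau=\tau^2e,\qquad b_\tau a=\tau^2\overline e,\qquad a^2=b_\tau^2=0 .$$
For $\tau\ne0$, the elements $e,a,\tau^{-2}b_\tau,\overline e$ are therefore
matrix units of a quaternion subalgebra. The matrix
$\nu_2(e,-a,\tau^{-1}b_\tau,\tau\overline e)$ has zero diagonal, and its other
entries are
$$a_{12}=a,\qquad a_{34}=b_\tau,\qquad a_{14}=a_{23}=\tau e,\qquad
a_{13}=a_{24}=0 .$$
It specializes to $A$ at $\tau=0$.
\end{proof}

\begin{prop}\label{rank4}
Let $k=\overline k$, and let $\B$ be an associative subalgebra of dimension $4$
containing the entries of $A$. If $L_A$ has rank at most $4$ on $\B^n$, then
$r(A)\le4$ and (\ref{quad}) holds.
\end{prop}
\begin{proof}
The columns of $A$ lie in the image of $L_A$, so $r(A)\le4$. If $q(v)\ne0$, the
subspace $A(\cdot,v)\B$ of this image has dimension $4$, so it is the whole
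image. Thus $A(\cdot,w)=A(\cdot,v)\lambda$ for some $\lambda\in\B$, and
evaluation at $v$ gives $q(v)\lambda=A(v,w)$. This is (\ref{quad}) for such $v$.
If $q\ne0$, we conclude by density.

Suppose that $q=0$. Every value $A(u,v)$ has trace zero. It also has norm zero,
since otherwise a pull-back of order two would have rank $8$. Put $x=A(u,v)$,
$y=A(v,w)$, $z=A(u,w)$. The corresponding pull-back of order three has columns
$$C_1=(0,-x,-z),\qquad C_2=(x,0,-y),\qquad C_3=(z,y,0).$$
Every linear combination of $x,y,z$ is a value of $A$, so $x,y,z$ anticommute
and have square zero. Assume $xy\ne0$. Then $1,x,y,xy$ is a basis of $\B$, and
the nilpotent element $z$ lies in the span of $x,y,xy$. The vectors $C_2y$,
$C_2x$, $C_1y$ span $(k\,xy)^3$, and $C_1,C_2,C_3$ are independent modulo this
space. So the rank is at least $6$, a contradiction. Hence $xy=0$, which is
(\ref{quad}).
\end{proof}

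\subsection{The five characterizations}

\begin{theo}\label{main}
Let $\Oc$ be an octonion algebra over any field $k$, let $n\ge1$, and let
$0\ne A\in H_n(\Oc)$. The following conditions are equivalent.
\begin{enumerate}
\item $r(A)\le4$, and $ABA=\scal{A,B}A$ for all symmetric $B$ with entries in $k$.
\item The class of $A$ belongs to $X_n$.
\item $r(A)\le4$, and every nonzero pull-back of $A$ to the exceptional Jordan
algebra $H_3(\Oc)$ has Jordan rank one.
\item Either $A=\lambda\nu_2(z)$ with $\lambda\in k^*$ and $z$ associative, or
$A$ is of null type and $r(A)\le4$.
\item Over $\overline k$, the entries of $A$ lie in an associative subalgebra
$\B$ of dimension $4$ such that $L_A$ has rank at most $4$ on $\B^n$.
\end{enumerate}
\end{theo}
\begin{proof}
By \cite[proposition 5.2]{chaput}, a nonzero matrix of order three has Jordan
rank one if and only if $a_{ij}a_{jl}=a_{jj}a_{il}$ for all $i,l\ne j$. So (1)
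and (3) are equivalent. Proposition \ref{solve} gives
$(1)\Rightarrow(4)$, proposition \ref{limit} gives $(4)\Rightarrow(2)$, and
proposition \ref{rank4} gives $(5)\Rightarrow(1)$.

Finally, the pairs $(\B,A)$ as in (5) form a closed subset of
$G(4,\Oc)\times H_n(\Oc)$. The Grassmannian is complete, so (5) is a closed
condition on $A$. It holds for $A=\nu_2(z)$ with $z\in\Qu^n$, since then
$L_A(\Qu^n)\subset z\Qu$. Hence $(2)\Rightarrow(5)$.
\end{proof}

\rek The bound $r(A)\le4$ is automatic if $n\le4$. It follows from
(\ref{quad}) if $\Oc$ is a division algebra. In the split case it cannot be
omitted for $n\ge5$: the matrix $(e^{12}+e^{34})a+e^{15}b$, with $(a,b)$ a basis
of a null plane, satisfies (\ref{quad}) and has $r=5$. Note also that
$(e^{12}+e^{34})a$ has rank two over any quaternion subalgebra containing $a$,
and yet lies in $\X_4$.

\begin{coro}\label{dim}
For $n\ge3$, the variety $X_n$ is irreducible of dimension $4n+4$. For $n\ge4$,
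it is singular, and it is the closure of one orbit of $G_2\times GL_n$.
\end{coro}
\begin{proof}
The chart $a_{11}=1$ consists of the associative tuples $(1,z_2,\dots,z_n)$. A
general pair $(z_2,z_3)$ generates a quaternion algebra, and the other $z_i$ are
arbitrary in it. This gives the dimension $16+4(n-3)$. The chart contains each
of the $n-1$ coordinate copies of $\Oc$. So its tangent space at $E_{11}$ has
dimension $8(n-1)$, which exceeds $4n+4$ for $n\ge4$. By (O4), the matrices
$\nu_2(z)$ such that $z$ spans a quaternion subalgebra form one orbit, which is
dense.
\end{proof}

\subsection{Left multiplication on the whole algebra}

One might try to keep $L_A$ acting on $\Oc^n$, and to let $B$ range over all of
$H_n(\Oc)$. The next result shows what these conditions define. In
characteristic different from $2$, put $A\circ B=\frac12(AB+BA)$ and
$R(A)B=2A\circ(A\circ B)-(A\circ A)\circ B$. For $n\le3$, this is the quadratic
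Jordan operator.

\begin{theo}\label{literal}
Let $0\ne A\in H_n(\Oc)$. The rank of $L_A$ on $\Oc^n$ is at least $8$, and the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] This rank equals $8$.
\item[(b)] $A\in\X_n$ and $r(A)\le2$.
\end{enumerate}
If $2(n-3)\ne0$ in $k$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $R(A)B=\scal{A,B}A$ for all $B\in H_n(\Oc)$.
\end{enumerate}
\end{theo}
\begin{proof}
We may assume $k=\overline k$. I first prove the lower bound and
$(a)\Rightarrow(b)$. If $q\ne0$, we may assume $a_{11}=1$. The rank is then at
least $8$, and equality means $L_{a_{ij}}=L_{a_{i1}}L_{a_{1j}}$ for all $i,j$.
In that case $A=\nu_2((a_{i1}))$, and by lemma \ref{nucleus} the $a_{i1}$ span a
space of dimension at most $2$. This gives (b).

If $q=0$, we may assume $a=a_{12}\ne0$. The upper left block of order two has
rank at least $8$, by (O3). If $L_A$ has rank $8$, then $Q(a)=0$, and
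$a_{1j}\Oc$ and $a_{2j}\Oc$ lie in $a\Oc$ for all $j$. So $a_{1j},a_{2j}\in ka$.
A change of basis makes $A$ block diagonal, and the second block must vanish.
Thus $A=e^{12}a$, and (b) holds.

Assume (b). Then $A$ is a pull-back of an element of $\X_2$. Since the
inequality $\operatorname{rank}L_A\le8$ and condition (c) are closed, we may
assume $A=\nu_2(z)$ with all $z_i$ in $k+k\zeta$ for some $\zeta$. By (O1),
$L_A(y)=z(\sum\overline z_jy_j)$, which gives (a). By linearity, it is enough to
check (c) when all the entries of $B$ lie in some $k+kx$. The computation then
takes place in an associative algebra, and
$R(A)B=z({}^t\overline zBz)\,{}^t\overline z=\scal{A,B}A$.

Assume (c). Taking $B$ with entries in $k$ gives (\ref{quad}). In general,
$$2R(A)B=A(BA)+(AB)A-[A,A,B]+[B,A,A].$$
Take $B=x(v\,{}^tw-w\,{}^tv)$ with $t(x)=0$, so that $\scal{A,B}=\scal{x,A(v,w)}$.
Put
$$\kappa(v;w,y)=[A(v,w),A(v,y),x],\qquad K(w,y)=\sum_m\kappa(e_m;w,y),$$
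where $(e_m)$ is the standard basis of $V$. Write $c=A(v,w)$ and $d=A(v,y)$. By
(\ref{quad}), the value of $A(BA)+(AB)A-2\scal{A,B}A$ at $(v,y)$ is
$$2x(\overline cd)-c(xd)-(cx)d-2\scal{x,c}d .$$
This equals $\kappa(v;w,y)$, because $x(\overline cd)=\scal{x,c}d+c(xd)$.
Evaluating the two matrix associators as well, we find that (c) implies
$$\kappa(v;w,y)=(v\cdot v)K(w,y)+(v\cdot y)K(v,w)-(v\cdot w)K(v,y),$$
where the dot is the standard scalar product. Summing over $v=e_m$ gives
$(n-3)K=0$. So $\kappa=0$ for all $x$, and by lemma \ref{nucleus} the elements
$1,A(v,w),A(v,y)$ are always dependent.

If $q\ne0$, this gives $\dim z(V)\le2$ in the proof of proposition \ref{solve},
hence (b). If $q=0$, write $A=\omega_1a+\omega_2b$ with $a,b$ independent. The
linear forms $\omega_1(v,\cdot)$ and $\omega_2(v,\cdot)$ are dependent for all
$v$. A nonzero alternating form has rank at least $2$, so $\omega_1$ and
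$\omega_2$ are proportional (compare \cite[lemma 1.1]{chaput}). We may thus
write $A=\omega a$. Since $axa=-\scal{a,x}a$, condition (c) becomes the
Pl\"ucker relations for $\omega$. Hence $r(A)=2$.
\end{proof}

\section{Equations of the octonionic projective spaces}

From now on, $k$ is algebraically closed of characteristic $0$. Since
$r(A)\le4$ on $\X_n$, the coordinates of the tensors
\begin{equation}\label{cub}
\sum_{\sigma\in\mathfrak S_5}\operatorname{sgn}(\sigma)\,
a_{i\,j_{\sigma1}}\otimes a_{j_{\sigma2}\,j_{\sigma3}}\otimes
a_{j_{\sigma4}\,j_{\sigma5}}\ \in\ \Oc^{\otimes3}
\end{equation}
are cubics which vanish on $\X_n$. They are identically zero if $n\le4$.

\begin{theo}\label{ideal}
The ideal of $X_4$ is generated by the quadrics (\ref{quad}). For $n\ge5$, the
ideal of $X_n$ is generated by the quadrics (\ref{quad}) and the cubics
(\ref{cub}), and it is not generated by quadrics. For all $n\ge4$, the cone
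$\X_n$ has rational singularities. In particular, it is normal and
Cohen--Macaulay.
\end{theo}

Let $R_n$ be the quotient of $k[H_n(\Oc)]$ by these quadrics and cubics. We must
show that $R_n\to k[\X_n]$ is injective. Its kernel is $G_2$-stable, so it is
enough to prove injectivity on a subring containing all the highest weight
vectors.

\subsection{Reduction to a smaller ring}

Let $\Oc_0=\ker t$ and $(x,y)=\frac12\scal{x,y}$. For $x,y\in\Oc_0$, write
$xy=-(x,y)+x\times y$. Decompose $A=s+\omega$, with $s\in S^2V^*$ and
$\omega\in\Lambda^2V^*\otimes\Oc_0$. The following identities hold in $R_n$,
for an alternating $4$-form $p$ on $V$ with coefficients in $R_n$:
\begin{align}
(\omega_{uv},\omega_{wy})&=s_{uw}s_{vy}-s_{uy}s_{vw}+p_{uvwy},\label{dot}\\
\omega_{uv}\times\omega_{wy}&=s_{vw}\omega_{uy}-s_{uw}\omega_{vy}
-s_{vy}\omega_{uw}+s_{uy}\omega_{vw}.\label{cross}
\end{align}
Indeed, for $v=w$ they are the scalar part and the traceless part of
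(\ref{quad}). So the expression $p$ defined by (\ref{dot}) is alternating, and
so is the difference of the two sides of (\ref{cross}). This difference also
changes sign when the pairs $(u,v)$ and $(w,y)$ are exchanged, so it is zero.
Skew-symmetrizing (\ref{dot}) shows that $p$ is a linear combination of the
forms $\omega_x\wedge\omega_y$, where $\omega_x=(\omega,x)$ for $x\in\Oc_0$.

Fix a basis $(a,b)$ of a null plane $N$, and put $\alpha=\omega_a$,
$\beta=\omega_b$. Choose a maximal unipotent subgroup $U$ of $G_2$ fixing $a$ and
$a\wedge b$. These are highest weight vectors of the two fundamental
representations. Let $R'_n\subset R_n$ be the subring generated by the
coefficients of $s,p,\alpha,\beta$. It is stable under $GL(V)$, and under the
stabilizer of $N$, which acts through $GL(N)$. The center of $GL(N)$ grades it by
the degree in $(\alpha,\beta)$. I call this degree the \emph{level}.

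\begin{lemm}\label{hw}
$R_n^U\subset R'_n$.
\end{lemm}
\begin{proof}
A highest weight vector of $R_n$ is the image of
$a^{\otimes i}\otimes(a\wedge b)^{\otimes j}$ under an equivariant linear map
$\Oc_0^{\otimes(i+2j)}\to k[H_n(\Oc)]$. By the first fundamental theorem
\cite{schwarz}, the $G_2$-invariants of several vectors of $\Oc_0$ are generated
by the values of $(x,y)$ and of the two alternating forms
$$(x\times y,z),\qquad (x\times y,z\times w)-(x,z)(y,w)+(x,w)(y,z).$$
So our vector is a polynomial in $s$ and in such values, each argument being an
entry of $\omega$ or an element of $N$. The scalar products lie in $R'_n$ by
(\ref{dot}). In an alternating form, two of the arguments are of the same kind,
and we put them in the positions $x,y$. Then $x\times y$ is zero or is given by
(\ref{cross}). This reduces the $4$-form to the $3$-form, and the $3$-form to
scalar products.
\end{proof}

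\subsection{Order four}

Here $n=4$. Fix a volume form, so that $p$ is a scalar. Let $F=\Lambda^2V^*$,
with the quadratic form given by the wedge product. We have
$\Lambda^2F=\mathfrak{so}(F)=\mathfrak{sl}(V)$. For $s\in S^2V^*$, the map
$\Lambda^2s:\Lambda^2V\to F$ and the isomorphism $F\simeq\Lambda^2V$ define a
self-adjoint endomorphism $\theta_s$ of $F$. For the identity matrix $s_0$, it
is the Hodge star. Its $+1$-eigenspace $E_0$ has basis
$e^{12}+e^{34}$, $e^{13}+e^{42}$, $e^{14}+e^{23}$.

\begin{lemm}\label{rel}
In $R_4$, we have $p^2\in k[s]+k[s]p$, and each $p\,\omega_{ij}$ is a
$k[s]$-linear combination of the $\omega_{lm}$. Moreover, the element
$\alpha\wedge\beta$ of $\mathfrak{sl}(V)\otimes R_4$ annihilates $s$.
\end{lemm}
\begin{proof}
Apply the identity $x\times(y\times x)=(x,x)y-(x,y)x$ to $x=\omega_{12}$ and
$y=\omega_{34}$. By (\ref{dot}) and (\ref{cross}), it gives the assertion for
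$p\,\omega_{12}$. The other entries are treated in the same way. Multiplying
(\ref{dot}) by $p$ now gives the assertion on $p^2$.

Put $\delta(x,y)=(x,a)(y,b)-(x,b)(y,a)$. The $3$-form
$$\delta(x\times y,z)+\delta(y\times z,x)+\delta(z\times x,y)$$
is the image of $a\wedge b\in\mathfrak g_2$ under an equivariant linear map. It
vanishes, because the irreducible summands of $\Lambda^3\Oc_0$ have dimensions
$1,7,27$. Substitute entries of $\omega$ for $x,y,z$ and use (\ref{cross}). We
get relations in $R_4$ which are bilinear in $s$ and $\alpha\wedge\beta$. They
form the image of a $GL(V)$-map
$\Lambda^3(\Lambda^2V)\to S^2V\otimes S_{211}V$.

The triple $\omega_{12},\omega_{13},\omega_{14}$ corresponds to a highest weight
vector of weight $(3,1,1,1)$. Its image is not zero, since the coefficient of
$s_{11}$ in it is
$-\delta(\omega_{23},\omega_{14})-\delta(\omega_{34},\omega_{12})
-\delta(\omega_{42},\omega_{13})$. By Pieri's rule, $S_{3111}V$ occurs only once
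in $S^2V\otimes S_{211}V$. This copy is spanned by the coordinates of
$(\alpha\wedge\beta)\cdot s$.
\end{proof}

Let us find the image of $R'_4$ in $k[\X_4]$. In $\Qu=\{(C,0)\}$, choose
$\epsilon_1,\epsilon_2,\epsilon_3$ satisfying Hamilton's relations. At the point
$A_0=\nu_2(1,\epsilon_1,\epsilon_2,\epsilon_3)$ of the dense orbit, we have
$s=s_0$, $p=1$ and
$$\omega=-(e^{12}+e^{34})\epsilon_1-(e^{13}+e^{42})\epsilon_2
-(e^{14}+e^{23})\epsilon_3 .$$
Let $x,y$ be general matrices of trace zero, and choose $C$ with
$\det C=-\det x$. Then $(x,C)$ and $(y,Cyx^{-1})$ form a basis of a null plane.
By (O4), it follows that $(\alpha,\beta)$ covers a dense subset of $E_0^2$ along
the $G_2$-orbit of $A_0$. Let $Y$ be the hypersurface $p^2=\det s$ in
$S^2V^*\times k$. It is normal, since $\det s$ is irreducible. We have shown:

\begin{quote}
$(*)$ The image of $R'_4$ in $k[\X_4]$ is the coordinate ring of the closure of
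$GL(V)\cdot(\{(s_0,1)\}\times E_0^2)$ in $Y\times F^2$.
\end{quote}

I now resolve this variety. Let $\Gr=G(3,F)$, with tautological bundle $E$. As an
$SL(V)$-module, $\Lambda^3F=S^2V^*\oplus S^2V$. The summands are the eigenspaces
of the star operator, which sends $\Lambda^3E$ to $\Lambda^3E^\perp$. Let
$\pi:\cO(-1)=\Lambda^3E\to S^2V^*$ be the projection. It can only vanish where
$E=E^\perp$. It does not vanish on the isotropic spaces $\ell\wedge V^*$, and it
vanishes on the other family
$$\Pi=\{\Lambda^2K:\ K\subset V^*\text{ a hyperplane}\}\simeq\p^3 .$$
Let $\I$ be the ideal sheaf of $\Pi$, and let $\T=V/\cO_\Pi(-1)$. On $\Pi$ we have
$$E=E^\perp=\T(-1),\qquad \cO_\Gr(1)=\cO_\Pi(2),\qquad
\I/\I^2=S^2E=S^2\T(-2).$$
The differential of $\pi$ along $\Pi$ is not zero: $\pi$ does not vanish on the
tangent vector $e^{12}\wedge e^{13}\wedge e^{14}$ at
$e^{12}\wedge e^{13}\wedge e^{23}$. As $S^2E$ is an irreducible homogeneous
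bundle, the coordinates of $\pi$ generate $\I(1)$. They restrict to the natural
surjection $S^2V\to S^2\T$.

So $\pi$ defines a line subbundle of the trivial bundle $S^2V^*$ on the blow-up
of $\Gr$ along $\Pi$. Let $Z_0$ be its total space, and let $Z$ be the total
space of $E\oplus E$ over $Z_0$. These varieties are smooth, of dimensions $10$
and $16$, and they are proper over $S^2V^*$ and $S^2V^*\times F^2$ respectively.

The nonzero line $\pi(\Lambda^3E_0)$ is stable under $SO(s_0)$, so it is $ks_0$.
The points $(E_0,s_0)\in Z_0$ and $(s_0,1)\in Y$ both have stabilizer $SO(s_0)$
in $GL(V)$, so their orbits are dense and isomorphic. The function $p$ is
integral over $k[s]$, so it is regular on $Z_0$. We obtain a proper birational
morphism $Z_0\to Y$, and $E\subset\ker(\theta_s-p)$ by density. If
$\operatorname{rank}s\ge3$, this kernel has dimension $3$. By Zariski's main
theorem, $Z_0\to Y$ is therefore an isomorphism over the locus
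$\operatorname{rank}s\ge3$. The complement of this locus in $S^2V^*$ has
codimension $3$.

Let $P=k[F^2]$ and $S=H^0(Z,\cO_Z)$, both graded by the level. By $(*)$, the
image of $R'_4$ in $k[\X_4]$ is the subring of $S$ generated by
$s,p,\alpha,\beta$.

\begin{prop}\label{tor}
We have $H^m(Z,\cO_Z)=0$ for $m>0$. The $P$-module $S$ has generators of level
at most $1$ and relations of level at most $2$.
\end{prop}
\begin{proof}
Put $\mathcal S=\Sym(E^\vee\otimes k^2)$, and write
$\Gamma(\mathcal F)=H^0(\mathcal F\otimes\mathcal S)$. Then
$$H^m(Z,\cO_Z)=\bigoplus_{d\ge0}H^m(\Gr,\I^d(d)\otimes\mathcal S).$$
Let $\mathcal F$ be a vector bundle on $\Gr$ or on $\Pi$ such that
$\mathcal F\otimes\mathcal S$ has no higher cohomology. By
\cite[theorem 5.1.2]{weyman}, the part of level $i+m$ of
$\Tor_i^P(\Gamma(\mathcal F),k)$ is
\begin{equation}\label{kw}
H^m\big(\Lambda^{i+m}(E^\perp\otimes k^2)\otimes\mathcal F\big).
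\end{equation}

First take $\mathcal F=\cO_\Gr(d)$ with $d\ge0$. The hypothesis holds by Bott's
theorem. The summands in (\ref{kw}) have weights $(d,d,d,\nu_1,\nu_2,\nu_3)$,
where $\nu$ is a partition with $\nu_1\le2$. Such a weight is either dominant or
becomes singular after the shift by $\rho$. So only $m=0$ contributes, and
$\Tor_i$ is concentrated in level $i$.

Next take, for $0\le j\le d$,
$$\mathcal F_j=\I^j(d)/\I^{j+1}(d)=S^j(S^2\T)\otimes\cO_\Pi(2d-2j).$$
The bundle $\T$ is $0$-regular, hence so are its tensor powers and their direct
summands. Since $E^\vee=\Lambda^2\T$ on $\Pi$, the hypothesis holds. Regularity
also shows that (\ref{kw}) vanishes for $m\ge1$ and $i\le2(d-j)$. Thus
$\Gamma(\mathcal F_j)$ is generated in level $0$. Moreover, if $j<d$ and
$i\le2$, its $\Tor_i$ is concentrated in level $i$.

The kernel of $S^2V\to S^2\T$ is $V\otimes\cO_\Pi(-1)$. The associated Koszul
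resolution of $S^j(S^2\T)$ shows that the map
$$S^j(S^2V)\otimes H^0(\cO_\Pi(2d-2j))\longrightarrow H^0(\mathcal F_j)$$
is onto. The restriction $H^0(\cO_\Gr(d-j))\to H^0(\cO_\Pi(2d-2j))$ is onto as
well, being a nonzero map to an irreducible module. Hence we have exact
sequences
$$0\to\Gamma(\I^{j+1}(d))\to\Gamma(\I^j(d))\to\Gamma(\mathcal F_j)\to0 .$$
By induction on $j\le d$, the sheaf $\I^j(d)\otimes\mathcal S$ has no higher
cohomology. The same induction, with the exact sequences
$$\Tor_{i+1}(\Gamma(\mathcal F_j),k)\to\Tor_i(\Gamma(\I^{j+1}(d)),k)
\to\Tor_i(\Gamma(\I^j(d)),k)\qquad(j<d),$$
shows that $\Tor_i(\Gamma(\I^d(d)),k)$ lies in levels at most $i+1$ for $i=0,1$.
\end{proof}

\begin{prop}\label{iso}
The map $R'_4\to S$ is an isomorphism.
\end{prop}
\begin{proof}
In level $0$, the ring $S$ is $k[Y]$, which is free over $k[s]$ with basis $1,p$.
By lemma \ref{rel}, these two elements generate the level $0$ part of $R'_4$. So
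the map is bijective in level $0$, and $p^2=\det s$ in $R_4$.

In level $1$, consider the map $k[s]\otimes F^*\to H^0(Z_0,E^\vee)$. Over the
locus $\operatorname{rank}s\ge3$, the direct image of $E^\vee$ is locally free of
rank $6$. It is generated by $F^*$, because $p$ acts on $E$ as $\theta_s$. So the
map is an isomorphism there. Its target is torsion-free and the complement has
codimension $3$, so it is an isomorphism everywhere. Thus the twelve coordinates
of $\alpha,\beta$ are a $k[s]$-basis of the level $1$ part of $S$. By lemma
\ref{rel}, they generate the level $1$ part of $R'_4$. So the map is bijective
in level $1$, and
\begin{equation}\label{eig}
\theta_s\alpha=p\alpha,\qquad\theta_s\beta=p\beta\qquad\text{in }R_4 .
\end{equation}

By proposition \ref{tor}, the $P$-module $S$ is now generated in level $0$, as is
$R'_4$. So the map is onto. Since the relations of $S$ have level at most $2$,
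it remains to prove injectivity in level $2$.

In level $2$, the $k[s]$-module $S$ has rank $2\cdot21=42$. The level $2$ part of
$R'_4$ is generated over $k[s]$ by the coordinates of
$\alpha^2,\alpha\beta,\beta^2\in S^2F$ and of $\alpha\wedge\beta\in\Lambda^2F$.
By (\ref{eig}), the first three tensors, seen as self-adjoint operators, commute
with $\theta_s$. By lemma \ref{rel}, the last one annihilates $s$. So this part
is a quotient of $M_1^{\oplus3}\oplus M_2$, where $M_1$ and $M_2$ are the
cokernels of the last maps in the complexes of free $k[s]$-modules
\begin{align*}
0\to\Lambda^2V\otimes k[s]&\to\mathfrak{sl}(V)\otimes k[s]\to S^2F\otimes k[s],\\
0\to k[s]&\to S^2V\otimes k[s]\to\mathfrak{sl}(V)^*\otimes k[s].
\end{align*}
In the first complex, the maps are $\eta\mapsto\eta s$ and
$\xi\mapsto[\xi,\theta_s]$. In the second, they are the differential of $\det s$
and the transpose of $\xi\mapsto\xi\cdot s$.

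Let $s$ have rank at least $3$. Then both left-hand maps are injective at $s$.
The map $\xi\mapsto\xi\cdot s$ has rank $9$, the dimension of the orbit of $s$.
The differential of $s\mapsto\theta_s$ is injective, as one sees with $s$
diagonal, so $\xi\mapsto[\xi,\theta_s]$ also has rank $9$. Hence, outside a
subset of codimension $3$, both complexes are exact on the fibres, and $M_1,M_2$
are locally free of ranks $12$ and $6$.

By the Buchsbaum--Eisenbud criterion, the complexes are exact. So $M_1$ and $M_2$
have projective dimension at most $2$, and their associated primes have height
at most $2$. They are therefore torsion-free. Thus $M_1^{\oplus3}\oplus M_2$ is
torsion-free of rank $42$, and its surjection onto the level $2$ part of $S$ is
injective.
\end{proof}

By lemma \ref{hw} and proposition \ref{iso}, we have $R_4=k[\X_4]$. The morphism
$Z\to\operatorname{Spec}S$ is proper and birational, so
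$\operatorname{Spec}R'_4$ has rational singularities by proposition \ref{tor}.
I now use the following transfer theorem \cite{popov}, \cite[appendix D]{timashev}.
An affine variety acted on by a connected reductive group has rational
singularities if and only if its quotient by a maximal unipotent subgroup has
rational singularities. Apply it to $GL(N)$ acting on $R'_4$, and then to $G_2$
acting on $R_4$. Since $(R'_4)^U=R_4^U$, it shows that $\X_4$ has rational
singularities. This proves theorem \ref{ideal} for $n=4$.

\subsection{Higher order}

Let $n\ge5$. Call an irreducible polynomial $GL(V)$-module \emph{long} if its
partition has at least five rows. The long summands of a space of tensors are
spanned by tensors which are alternating in five of their indices. So $k[\X_n]$
has no long summand, since $r(A)\le4$.

A highest weight vector of a summand of $k[H_n(\Oc)]$ which is not long involves
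only the entries $a_{ij}$ with $i,j\le4$. This has two consequences. First,
$k[\X_n]$ and $k[\X_4]$ have the same invariants under the maximal unipotent
subgroups of $GL_n$ and $GL_4$. By the transfer theorem, $\X_n$ has rational
singularities. Second, by the case $n=4$, the kernel of $R_n\to k[\X_n]$ is the
sum of the long summands of $R_n$.

There is no long summand in degree at most $2$, and in degree $3$ the long
summands are spanned by (\ref{cub}). So the kernel is zero in degree at most $3$.
In particular, (\ref{quad}) gives all the quadrics through $X_n$. By the remark
after theorem \ref{main}, they do not generate the ideal. In view of lemma
\ref{hw}, the next lemma ends the proof of theorem \ref{ideal}.

\begin{lemm}
$R'_n$ has no long summand.
\end{lemm}
\begin{proof}
We work in $R_n\otimes\Lambda V^*$, and write $s_v=s(v,\cdot)$ and $\iota_v$ for
contraction. Call \emph{word} a wedge product of forms $s_v,\alpha,\beta,p$ and
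of their iterated contractions. Skew-symmetrizing a monomial of $R'_n$ in five
indices gives a multiple of a coefficient of a word of degree $5$. So it is
enough to show that all words of degree at least $5$ vanish.

The identity
$\iota_v\varphi\wedge\mu=\iota_v(\varphi\wedge\mu)\pm\varphi\wedge\iota_v\mu$
allows us to remove the contractions from any one factor, without lowering the
degree. The cubics say that
\begin{equation}\label{five}
\lambda\wedge\omega_x\wedge\omega_y=0\qquad
\text{for }\lambda=s_v\text{ or }\lambda=\iota_v\omega_z .
\end{equation}
They imply $\omega_x\wedge\omega_y\wedge\omega_z=0$, since all the contractions
of this form vanish.

\emph{Words involving $p$.} We reduce to $p\wedge\mu$ with $\deg\mu\ge1$. The
form $p$ is a combination of the $\omega_x\wedge\omega_y$, and $\mu$ lies in the
ideal generated by the forms $s_v,\iota_v\omega_z,\omega_z$. So $p\wedge\mu=0$.

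\emph{Other words involving $\alpha$ or $\beta$.} We reduce to $\gamma\wedge\mu$,
with $\gamma\in\{\alpha,\beta\}$ and $\deg\mu\ge3$. By (\ref{five}), we may
assume that $\mu$ is a product of linear forms. Two of them are of the same
kind, which leaves two cases.

In the first case, $\mu$ is divisible by $s_u\wedge s_v$. The cubic identity
$s_u\wedge s_v\wedge\gamma=\gamma(u,v)\,p$ holds on $\X_n$, as one checks at
$A_0$ with $\gamma\in E_0$. So it holds in $R_n$, and we are back to a word
involving $p$.

In the second case, $\gamma\wedge\mu$ is a multiple of
$$f(\gamma,\gamma',\gamma'')=
\lambda\wedge\gamma\wedge\iota_u\gamma'\wedge\iota_v\gamma'',$$
with $\lambda$ as in (\ref{five}) and $\gamma',\gamma''\in\{\alpha,\beta\}$.
Contract $\lambda\wedge\gamma\wedge\gamma'=0$ with $u$, multiply by
$\iota_v\gamma''$, and use (\ref{five}). This shows that $f$ is skew-symmetric in
$\gamma,\gamma'$. In the same way, it is skew-symmetric in $\gamma,\gamma''$. So
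$f$ is an alternating trilinear map on a space of dimension $2$, and $f=0$.

\emph{Words in the $s_v$ alone.} We must show that the minors of order $5$ of $s$
vanish. The relation $p^2=\det s$ of $R_4$ holds in $R_n$ for every quadruple of
vectors. The principal minors so obtained span the irreducible module of all
minors of order $4$. Hence the minors of order $5$, which span a long module,
lie in the span of the monomials of type $s\,p\,p$. By the first step, this span
has no long summand.
\end{proof}

\section{The group of the octonionic projective spaces}

\begin{theo}\label{group}
Let $k$ be algebraically closed of characteristic $0$, and let $n\ge4$. The
stabilizer of $X_n$ in $PGL(H_n(\Oc))$ is $G_2\times PGL_n$.
\end{theo}
\begin{proof}
Let $G\subset GL(H_n(\Oc))$ be the stabilizer of $\X_n$. Let
$W=\Lambda^2V^*\otimes\Oc_0$ be the subspace $\{q=0\}$, and let $T_A$ be the
Zariski tangent space to $\X_n$ at $A$. I first show that $G$ preserves $W$.

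By the proof of corollary \ref{dim}, the space $T_{E_{11}}$ consists of the
matrices supported on the first row and column. It has dimension $8n-7$. Every
$A$ with $q\ne0$ has $E_{11}$ in the closure of its $GL(V)$-orbit, so
$\dim T_A\le8n-7$.

Now take $A=e^{12}a$ with $a\ne0$ and $a^2=0$. The copy of $\X_2$ on the indices
$1,2$ gives $9$ tangent directions. For each $j\ge3$, the copy of $\X_3$ on the
indices $1,2,j$ has dimension $17$. Its tangent space meets the block of indices
$1,2$ in dimension at most $9$, because of the equation
$a_{11}a_{22}=Q(a_{12})$. So each $j$ gives at least $8$ new directions. By
theorem \ref{main}, $e^{34}a$ is one more. Hence $\dim T_A\ge8n-6$.

The $G$-stable set $\{A\ne0:\dim T_A>8n-7\}$ is thus a nonempty subset of $W$.
It spans $W$, which is irreducible under $G_2\times GL(V)$. So $G$ preserves $W$.

The elements of $G$ acting trivially on $W$ and on $H_n(\Oc)/W$ form a linear
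subspace of $\operatorname{Hom}(S^2V^*,\Lambda^2V^*)\otimes\Oc_0$. It is
$G_2$-stable, hence of the form $K\otimes\Oc_0$. Suppose $0\ne h\in K$, and pick
$A=s+\omega\in\X_n$ with $h(s)\ne0$. For every $x\in\Oc_0$, the cone $\X_n$
contains the line $A+k\,h(s)x$, and therefore contains $h(s)x$. For $Q(x)\ne0$
this contradicts theorem \ref{main}. So $K=0$.

The unipotent radical of $G$ acts trivially on the irreducible modules $W$ and
$H_n(\Oc)/W$, so it is trivial. Hence $W$ has a $G$-stable complement. This
complement must be the space $S^2V^*$ of $G_2$-invariants.

By (\ref{quad}), $\X_n\cap S^2V^*$ is the Veronese cone $\{\ell^2:\ell\in V^*\}$.
Let $g\in G$. After multiplying it by an element of $GL(V)$, we may assume that
$g$ is the identity on $S^2V^*$. Then $g$ preserves each space
$T_{\ell^2}\cap W=(\ell\wedge V^*)\otimes\Oc_0$, and so each space
$(\ell\wedge\ell')\otimes\Oc_0$. An endomorphism of $\Lambda^2V^*$ for which all
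decomposable vectors are eigenvectors is a scalar. Therefore
$g|_W=1\otimes\sigma$ for some $\sigma\in GL(\Oc_0)$.

Put $\sigma(1)=1$, so that $g$ acts on matrices entry by entry. The matrix
$\nu_2(1,x,\overline y,0,\dots,0)$ has $a_{21}=x$, $a_{13}=y$ and $a_{23}=xy$.
Its image under $g$ satisfies $a_{21}a_{13}=a_{11}a_{23}$, so
$\sigma(x)\sigma(y)=\sigma(xy)$. Thus $\sigma\in G_2$, and $G$ is the image of
$G_2\times GL(V)$. The elements of this product which act by scalars are the
homotheties of $V$.
\end{proof}

\end{document}
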